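# ASYMPTOTIC NORMALITY AND EXACT RATES OF CONVERGENCE FOR GOOD'S ESTIMATOR OF SAMPLE COVERAGE

Claude

*Autonomous unpublished manuscript*

We give a necessary and sufficient condition for the asymptotic normality of Good's coverage estimator, standardized or studentized, with no restriction on the populations sampled. We also bound the error of the normal approximation above and below, with absolute constants. For the studentized estimator the upper bound is the exact order of the error whenever the expected proportion of singletons stays away from the interval $[1/2,\,0.524\ldots]$. No point of this interval can be omitted.

*Key words and phrases.* Sample coverage, Turing's formula, asymptotic normality, Berry–Esseen bound, studentization.

**1. Introduction.** Consider $n$ independent draws from a population in which species $j$ has probability $p_j\ge0$. The vector $\mathbf p=(p_j,j\ge1)$ may depend on $n$ in any way. Let $X_j$ count the draws of species $j$, and put

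$$(1.1)\qquad Q_n=\sum_j p_jI\{X_j=0\},\qquad F_k=\sum_jI\{X_j=k\},\qquad \widehat Q_n=F_1/n.$$

Thus $1-Q_n$ is the sample coverage, and $\widehat Q_n$ is the estimator of Good [10]. Inference about $Q_n$ is usually based on

$$(1.2)\qquad Z_n=n(\widehat Q_n-Q_n)/\sigma_n,\qquad T_n=n(\widehat Q_n-Q_n)/\widehat\sigma_n,$$

where

$$\sigma_n^2=EF_1(1-EF_1/n)+2EF_2,\qquad \widehat\sigma_n^2=F_1(1-F_1/n)+2F_2.$$

A ratio with zero denominator is taken to be zero.

Esty [7] proved that both statistics are asymptotically $N(0,1)$ when $EF_1/n$ has a limit in $(0,1)$ and $EF_2/n$ converges. Zhang and Zhang [17] assumed only

$$(1.3)\qquad \limsup_{n\to\infty}EF_1/n<1.$$

They showed that $Z_n$ is then asymptotically $N(0,1)$ if and only if $EF_1+EF_2\to\infty$ and a Lindeberg condition holds. Gao [9] obtained moderate deviations under (1.3), and Chang and Grabchak [4] gave necessary and sufficient conditions for Turing's estimators of higher order. For samples of very low coverage, Esty [6] found a Poisson limit. These results do not cover all uniform populations. Chang, Grabchak and Zhang [5] list two unresolved cases: Good's estimator with $\lfloor n^g\rfloor$ equally likely species, $g>1$, and the higher order estimators with $n$ equally likely species.

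In this paper we remove (1.3) and show that the same criterion governs $Z_n$ and $T_n$. We then determine the rate of convergence. Both cases left open in [5] are settled as a consequence.

Our starting point is Bartlett's [3] formula for a conditional characteristic function. Remainder estimates and expansions for occupancy sums with nonrandom normalization are given by Quine and Robinson [16], Mirakhmedov [14] and Mirakhmedov, Jammalamadaka and Mohamed [15]. Hwang and Janson [13] and Barbour [1] give approximations for occupancy counts in general infinite populations. Our lower bounds follow the leading term approach developed for independent summands by Hall [11] and Hall and Wang [12]. The new ingredient is a joint expansion for the estimation error and the variance estimate that is uniform over all populations. We know of no earlier Berry–Esseen bound for $T_n$, and of no lower bound for either statistic.

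Section 2 contains the theorems and their proofs, and Section 3 gives examples. The lemmas are proved in the Appendix.

**2. Main results and proofs.**

2.1. *Main results.* Let $\lambda_j=np_j$, and let $\Phi$ be the standard normal distribution function. Define

$$(2.1)\qquad \Delta(Y)=\sup_x|P\{Y\le x\}-\Phi(x)|,\qquad L_n=\sum_je^{-\lambda_j}\min\{(\lambda_j/\sigma_n)^2,(\lambda_j/\sigma_n)^3\}.$$

THEOREM 1. *For an arbitrary sequence of populations, the following are equivalent:*

(a) $Z_n\xrightarrow{\mathrm D}N(0,1)$;

(b) $T_n\xrightarrow{\mathrm D}N(0,1)$;

(c) $\sigma_n\to\infty$ *and*

$$(2.2)\qquad \sigma_n^{-2}\sum_j\lambda_j^2e^{-\lambda_j}I\{\lambda_j>\varepsilon\sigma_n\}\to0\qquad\forall\varepsilon>0.$$

*They imply $\widehat Q_n/Q_n\to1$ in probability.*

COROLLARY 1. *If $\liminf EF_1/n>0$, in particular if $EF_1/n\to1$, then* (a) *and* (b) *hold if and only if $n^2\sum_jp_j^2\to\infty$.*

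REMARK 1. Under (1.3), $\sigma_n^2\asymp EF_1+EF_2$ and (c) reduces to the criterion of [17]. When $EF_1/n\to1$, the two conditions of [17] always hold, but normality can fail by Corollary 1.

THEOREM 2. *There is an absolute constant $C$ such that, for all $n$ and $\mathbf p$ with $\sigma_n\ge1$, and for both $Y=Z_n$ and $Y=T_n$,*

$$(2.3)\qquad \Delta(Y)\le C(L_n+\sigma_n^{-1}),\qquad L_n\le C\{\Delta(Y)+\sigma_n^{-1}\}.$$

It is natural to ask whether $L_n+\sigma_n^{-1}$ is the exact order of the error for $T_n$, the statistic used in confidence intervals. Put

$$\Lambda(\alpha)=3\alpha+\sqrt{\alpha^2+8\alpha},$$

and let $\alpha_*=0.524\ldots$ be the unique root in $(1/2,1)$ of

$$(2.4)\qquad (2\alpha-1)(e^{\Lambda(\alpha)}-1)=4(1-\alpha).$$

THEOREM 3. (i) *For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that*

$$c_\varepsilon(L_n+\sigma_n^{-1})\le\Delta(T_n)\le C(L_n+\sigma_n^{-1})$$

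*for all $n$ and $\mathbf p$ with $\sigma_n\ge1$ and $EF_1/n\notin(1/2-\varepsilon,\alpha_*+\varepsilon)$.*

(ii) *For every $\alpha\in[1/2,\alpha_*]$ there are populations with $EF_1/n\to\alpha$, $\sigma_n^2\asymp n$ and $\Delta(T_n)=o(\sigma_n^{-1})$. For $\alpha=1/2$ they also satisfy $\Delta(Z_n)=o(\sigma_n^{-1})$.*

REMARK 2. Part (i) covers every fixed population, since then $EF_1/n\to0$. It also covers the case $EF_1/n\to1$. Part (ii) shows that $\sigma_n^{-1}$ is not a universal lower bound for either statistic.

Theorem 2 extends to higher orders. Write $\pi_k(\lambda)=e^{-\lambda}\lambda^k/k!$.

THEOREM 4. *Fix $r\ge1$. Replace the numerator in* (1.2) *by $(r+1)F_{r+1}-n\sum_jp_jI\{X_j=r\}$, and take*

$$\widehat\sigma_n^2=(r+1)^2F_{r+1}(1-F_{r+1}/n)+(r+1)(r+2)F_{r+2}.$$

*Define $\sigma_n^2$ by substituting $EF_k$ for $F_k$, and replace $e^{-\lambda_j}$ by $\pi_r(\lambda_j)$ in $L_n$. Then Theorem 2 holds with $C$ depending only on $r$. In particular, when $\sigma_n\to\infty$, either statistic is asymptotically $N(0,1)$ if and only if $L_n\to0$.*

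2.2. *Poisson conditioning and proofs of theorems.* The letters $c,C$ denote positive constants. They are absolute, except that in arguments about a given sequence of populations they may depend on that sequence. The variable $G$ is standard normal, with density $\phi$. Set

$$a=\sum_jp_je^{-\lambda_j},\qquad b=\sum_jp_j\lambda_je^{-\lambda_j},\qquad d=\sum_jp_j\lambda_j^2e^{-\lambda_j},$$

$$v=a(1-a)+b,\qquad \tau^2=nv.$$

For $k=1,2,3$ we have $\lambda^ke^{-\lambda}\le C\min(e^{-\lambda/2},1-e^{-\lambda})$, and also $\lambda e^{-\lambda}\le1-e^{-\lambda}$. Hence

$$(2.5)\qquad \sum_jp_j\lambda_j^ke^{-\lambda_j}\le C\min(\sqrt a,1-a),\qquad b\le1-a,\qquad \tau^2\le n.$$

Let $\xi=F_1-nQ_n$ and $\eta=(1-2a)(F_1-na)+2F_2-nb$. Then

$$(2.6)\qquad \widehat\sigma_n^2=\tau^2+\eta-(F_1-na)^2/n.$$

Let $\Pi_j$ be independent Poisson variables with means $\lambda_j$, and let $N=\sum_j\Pi_j$. Given $N=n$, the $\Pi_j$ have the joint law of the $X_j$. For real scores with $\sum_jE|g_j(\Pi_j)|<\infty$, Fourier inversion gives Bartlett's formula

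$$(2.7)\qquad Ee^{i\sum_jg_j(X_j)}=\frac1{2\pi P\{N=n\}}\int_{-\pi}^{\pi}\prod_jEe^{ig_j(\Pi_j)+iu(\Pi_j-\lambda_j)}\,du.$$

Here $P\{N=n\}=(2\pi n)^{-1/2}\{1+O(1/n)\}$.

Let $\ell$ be $L_n$ with $\tau$ in place of $\sigma_n$, so that $\ell\le nb/\tau^2\le1$. Define

$$\psi(x)=e^{-ix}-1+ix+x^2/2,\qquad \Psi(t)=\sum_je^{-\lambda_j}\psi(t\lambda_j/\tau).$$

For $x\ge0$ the real and imaginary parts of $\psi(x)$ are nonnegative, their sum is at least $c\min(x^2,x^3)$, and $|\psi(x)|\le\min(x^2,x^3)$. Therefore

$$(2.8)\qquad |\Psi(t)|\le\ell\max(t^2,|t|^3)\quad\text{for all }t,\qquad \operatorname{Re}\Psi(t)+\operatorname{Im}\Psi(t)\ge c\ell\quad\text{for }t\ge1/2.$$

Finally, put

$$\gamma=a\{(1-2a)(1-a+b)-2b+d\},\qquad \mu=b-\frac{\gamma}{2v},\qquad \nu=\frac{6ab+2a(1-a)(2a-1)}v.$$

The proofs rest on the following lemmas.

LEMMA 1. (i) $|EF_1-na|\le1$ *and* $|\sigma_n^2-\tau^2|\le3$.

(ii) *If $\tau\ge1$, then $E(F_1-na)^2+E\xi^2+E\eta^2\le C\tau^2$.*

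LEMMA 2. *Let $\tau\ge1$ and $f(t,s)=Ee^{i(t\xi+s\eta)/\tau}$. There are a quadratic form $q(t,s)=t^2+2(\gamma/v)ts+q_2s^2$ and an odd real polynomial $\mathcal P(t,s)$ of degree at most three, both with coefficients bounded by $C$, such that*

$$(2.9)\qquad f(t,s)=e^{-q(t,s)/2+\Psi(t)}\Big\{1+\frac{i\mathcal P(t,s)}\tau+O\Big(\frac{1+\rho^6}{\tau^2}e^{C\rho^3/\tau}\Big)\Big\}+O(e^{-cn})$$

*whenever $\rho=|t|+|s|\le c\tau$. All constants are absolute, and*

$$\mathcal P(t,0)=bt-(\nu+3\gamma/v)t^3/6.$$

LEMMA 3. *Along a sequence with $n\to\infty$ and $\sigma_n$ bounded, neither $\Delta(Z_n)$ nor $\Delta(T_n)$ tends to zero.*

We also use Esseen's smoothing inequality [8, Section XVI.3]. Let $F$ be a distribution function, and let $H$ be a normal distribution function, possibly plus a polynomial multiple of $\phi$. If $\widehat F,\widehat H$ are their Fourier–Stieltjes transforms, then for every $t_0>0$,

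$$(2.10)\qquad \sup|F-H|\le C\int_{-t_0}^{t_0}\frac{|\widehat F(t)-\widehat H(t)|}{|t|}\,dt+\frac{C\sup|H'|}{t_0}.$$

PROOF OF THEOREM 2. By Lemma 1, $L_n\le\tau^2/\sigma_n^2\le4$. So (2.3) is trivial when $\sigma_n$ is below any given constant. We may therefore assume that $\tau$ is large. Then $\sigma_n/\tau=1+O(\tau^{-2})$ and $L_n\asymp\ell$.

*Step 1: linear statistics.* For the upper bound we may assume that $\varepsilon=\ell+1/\tau$ is small. Let

$$W_\theta=(\xi-\theta\eta)/\tau,\qquad s_\theta^2=q(1,-\theta)=1+O(|\theta|).$$

Fix an absolute $\theta_0\in(0,1)$ such that $1/2\le s_\theta^2\le2$ for $|\theta|\le\theta_0$. For such $\theta$, for $s=-\theta t$ and for $|t|\le c/\varepsilon$, (2.8) gives $|\Psi(t)|+C\rho^3/\tau\le t^2/8$. Thus, by Lemma 2,

$$|f(t,-\theta t)-e^{-s_\theta^2t^2/2}|\le C(\varepsilon|t|+\tau^{-2})e^{-t^2/16}+Ce^{-cn}.$$

By Lemma 1(ii) the left side is also at most $C|t|$. We use this second bound for $|t|\le1/\tau$. Since $(\tau^{-2}+e^{-cn})\log\tau\le C/\tau$, (2.10) yields

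$$(2.11)\qquad \sup_y|P\{W_\theta\le y\}-\Phi(y/s_\theta)|\le C\varepsilon,\qquad|\theta|\le\theta_0.$$

The case $\theta=0$ gives the upper bound for $Z_n$.

*Step 2: studentization.* Let $D=\widehat\sigma_n^2/\tau^2-1$. Since $|F_1-na|\le n$, (2.6) and Lemma 1 give $ED^2\le C/\tau^2$. Write

$$\widehat\sigma_n/\tau=1+\eta/(2\tau^2)+R.$$

As $|\sqrt{1+D}-1-D/2|\le D^2/2$ for $D\ge-1$,

$$(2.12)\qquad |R|\le D^2+\frac{(F_1-na)^2}{n\tau^2},\qquad E|R|\le C/\tau^2.$$

On the event $\widehat\sigma_n>0$,

$$(2.13)\qquad T_n\le x\iff W_{x/(2\tau)}\le x(1+R).$$

The events $\{\widehat\sigma_n=0\}$ and $\{|R|>1/\tau\}$ have probability at most $C/\tau$. For $|x|\le2\theta_0\tau$, $\theta=x/(2\tau)$ and $|y|\le1/\tau$,

$$|\Phi(x(1+y)/s_\theta)-\Phi(x)|\le C|x|(1+|x|)e^{-cx^2}/\tau\le C/\tau.$$

Hence (2.11) gives $|P\{T_n\le x\}-\Phi(x)|\le C\varepsilon$ for these $x$. Monotonicity extends the bound to all $x$.

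*Step 3: the lower bound.* For a smooth function $\chi$ with compact support, let

$$(2.14)\qquad h(x)=\int\chi(t)e^{t^2/2+itx}\,dt.$$

This is a Schwartz function, and $|Eh(Y)-Eh(G)|\le\|h'\|_1\Delta(Y)$ for every $Y$. Write $W=W_0$. Expand $h(W/\sqrt{1+D})$ in $D$ when $|D|\le1/2$, and use the boundedness of $h$ and $xh'(x)$ otherwise. This gives

$$h(T_n)=h(W)-DWh'(W)/2+O(D^2).$$

Consequently, with constants depending on $\chi$,

$$(2.15)\qquad Eh(T_n)=Eh(W)-\frac{E\{\eta Wh'(W)\}}{2\tau^2}+O(\tau^{-2}).$$

Similarly, $Eh(Z_n)=Eh(W)+O(\tau^{-2})$. By Lemmas 1 and 2, both statistics satisfy

$$Eh(Y)-Eh(G)=\int\chi(t)(e^{\Psi(t)}-1)\,dt+O(1/\tau).$$

Fix $\chi\ge0$ with integral one and support in $[1/2,1]$. On this interval $\Psi=x+iy$ with $x,y\in[0,1]$. So the real and imaginary parts of $e^\Psi-1$ have sum

$$e^x(\cos y+\sin y)-1\ge(x+y)/3\ge c\ell.$$

This proves $\ell\le C\{\Delta(Y)+1/\tau\}$. □

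PROOF OF THEOREM 1 AND COROLLARY 1. Convergence in distribution to $N(0,1)$ is equivalent to $\Delta\to0$. By Lemma 3, each of (a) and (b) forces $\sigma_n\to\infty$. When $\sigma_n\to\infty$, the quantity $\sigma_n^{-2}\sum_j\lambda_j^2e^{-\lambda_j}$ is bounded, so (2.2) is equivalent to $L_n\to0$. Theorem 2 now gives the equivalence of (a), (b) and (c).

Under (c), for every $\varepsilon>0$,

$$\tau^2\le na+nb\le(1+\varepsilon\tau)na+o(\tau^2).$$

Hence $na/\tau\to\infty$. By Lemma 1, both $F_1$ and $nQ_n$ equal $na+O_P(\tau)$, so their ratio tends to one in probability.

If $\liminf a>0$, then (2.5) gives $\tau^2\asymp n(1-a)\asymp\sum_j\min(\lambda_j,\lambda_j^2)$. This tends to infinity exactly when $\sum_j\lambda_j^2$ does. Moreover $\ell\le nd/\tau^3\le C/(a\tau)$. The corollary follows. □

PROOF OF THEOREM 3(i). Suppose that $\Delta(T_n)/(L_n+\sigma_n^{-1})\to0$ along some sequence of admissible pairs $(n,\mathbf p)$. Then $\Delta(T_n)\to0$. A nonzero $\widehat\sigma_n^2$ is at least $1/2$, so $|T_n|\le2n$, and therefore $n\to\infty$. Lemma 3 and Theorem 2 now give

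$$\tau\to\infty,\qquad \ell=O(1/\tau),\qquad \Delta(T_n)=o(1/\tau).$$

Pass to a subsequence along which $a$, $b$, $d$ and the coefficients of $q$ converge. By Lemma 1, $\alpha=\lim a$ lies outside $[1/2,\alpha_*]$.

By Lemma 2, $(W,\eta/\tau)$ converges to a centered normal vector. Its first coordinate has variance one, and the covariance is $\lim\gamma/v$. Since $\eta/\tau$ is bounded in $L^2$, the function (2.14) satisfies

$$E\{(\eta/\tau)Wh'(W)\}=\frac\gamma vE\{G^2h'(G)\}+o(1)=\frac{i\gamma}v\int\chi(t)(t-t^3)\,dt+o(1).$$

Insert this and (2.9) in (2.15). Because $\tau\{Eh(T_n)-Eh(G)\}\to0$, we obtain, for every fixed $\chi$,

$$(2.16)\qquad \int\chi(t)\{\tau\Psi(t)+i(\mu t-\nu t^3/6)\}\,dt\to0.$$

*Case 1:* $\alpha=0$. By (2.5), $b,d\to0$. Since $a/v$ is bounded, $\mu=-a/(2v)+o(1)$ and $\nu=-2a/v+o(1)$. Take a nonzero $\chi\ge0$ supported in $[2,3]$, where $t^3/3-t/2>1$. Adding the real and imaginary parts of (2.16) and using (2.8), we get $\tau\ell+a/v\to0$. However,

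$$\tau\ell\ge\tau^{-2}\sum_{\lambda_j\ge1}\lambda_j^2e^{-\lambda_j}\ge(b-a)/v.$$

Thus $\tau\ell+2a/v\ge(a+b)/v\ge1$, a contradiction.

*Case 2:* $\alpha>0$. By (2.5), $\sum_j\lambda_j^4e^{-\lambda_j}\le C\tau^2/a$. Hence

$$(2.17)\qquad \Psi(t)=\frac{idt^3}{6v\tau}+O(t^4/\tau^2).$$

As $\chi$ is arbitrary, (2.16) gives

$$(2.18)\qquad \mu\to0,\qquad \nu-d/v\to0.$$

Direct calculation shows that

$$(2.19)\qquad 2v\mu-a(v\nu-d)=2b^2-3a(2a-1)b-a(1-a)(2a-1)^2.$$

The left side is $o(v)$. If $\alpha=1$, then $b\to0$ and the right side is $-(1+o(1))(3b+1-a)$. This is impossible, since $3b+1-a\ge v$.

So $0<\alpha<1$. Let $b_0,d_0$ be the limits of $b,d$. By (2.19), $b_0=(2\alpha-1)x/4$, where $x$ is one of the two roots of $x^2=6\alpha x+8\alpha(1-\alpha)$. Then (2.18) gives

$$d_0=6\alpha b_0+2\alpha(1-\alpha)(2\alpha-1)=(2\alpha-1)x^2/4.$$

One root is negative and the other is $\Lambda(\alpha)$. Since $d_0\ge0$ and $\alpha\ne1/2$, we have $\alpha>1/2$. Since $b_0\ge0$, we have $x=\Lambda(\alpha)$. Thus

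$$(2.20)\qquad b_0=(2\alpha-1)\Lambda(\alpha)/4,\qquad d_0=(2\alpha-1)\Lambda(\alpha)^2/4.$$

The function $J(x)=(e^x-1)/x$ is convex, so Jensen's inequality gives

$$1-a=\sum_jp_j\lambda_je^{-\lambda_j}J(\lambda_j)\ge bJ(d/b).$$

In the limit, $4(1-\alpha)\ge(2\alpha-1)(e^{\Lambda(\alpha)}-1)$. This means $\alpha\le\alpha_*$, a contradiction. □

PROOF OF THEOREM 3(ii). Write $\Lambda=\Lambda(\alpha)$, and put

$$\lambda_0=n^{-1/10},\qquad w_0=(2\alpha+1)/4,\qquad w_1=(2\alpha-1)e^\Lambda/4.$$

By (2.4), $w_0+w_1\le1$. Take $\lfloor nw_0/\lambda_0\rfloor$ species of probability $\lambda_0/n$ and $\lfloor nw_1/\Lambda\rfloor$ species of probability $\Lambda/n$. Give the remaining mass to a single species, which contributes $O(1/n)$ to each of $a,b,d$. Then $a\to\alpha$, $\tau^2\asymp n$, and $b,d$ have the limits (2.20). Reversing the algebra above shows that (2.18) holds.

We first bound $f(t,s)$ for $c\tau\le|t|\le\tau/\lambda_0$ and arbitrary $s$. Apply (2.7) to the scores of $(t\xi+s\eta)/\tau$. For a species of the first kind, the phases $y_k=g_j(k)+uk$ satisfy

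$$y_4-y_3=u,\qquad y_3-y_0=3u+t\lambda_0/\tau.$$

One of these differences is at distance at least $c\lambda_0/4$ from $2\pi\mathbb Z$. The corresponding factor in (2.7) therefore has squared modulus

$$1-\sum_{k,l}\pi_k(\lambda_0)\pi_l(\lambda_0)\{1-\cos(y_k-y_l)\}\le1-c\lambda_0^9.$$

There are at least $cn/\lambda_0$ such factors, so $|f(t,s)|\le C\sqrt n\exp(-cn^{1/5})$.

Now let $|\theta|\le(\log n)/\tau$, and put $\kappa=\nu-d/v+3\gamma/v$. For $|t|\le c\tau$, (2.9) and (2.17) give

$$f(t,-\theta t)=e^{-t^2/2}\Big\{1+\frac{\theta\gamma t^2}v+\frac i\tau\Big(bt-\frac{\kappa t^3}6\Big)\Big\}+O\Big(\frac{\log^2n}ne^{-t^2/16}+e^{-cn}\Big).$$

The main term is the Fourier–Stieltjes transform of

$$H_\theta(y)=\Phi(y)-\phi(y)\Big\{\frac b\tau-\frac{\theta\gamma y}v+\frac{\kappa(y^2-1)}{6\tau}\Big\}.$$

Apply (2.10) with $t_0=\tau/\lambda_0$, bounding the difference of the transforms by $C|t|$ for $|t|\le1/n$. Uniformly in $\theta$,

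$$(2.21)\qquad \sup_y|P\{W_\theta\le y\}-H_\theta(y)|=O(n^{-1}\log^3n+\lambda_0/\tau)=o(1/\tau).$$

Changing one draw changes $F_1$ and $F_2$ by at most two. The bounded differences inequality gives $P\{|F_k-EF_k|>\sqrt n\log n\}\le2e^{-(\log n)^2/2}$ for $k=1,2$. By (2.12), we have $\widehat\sigma_n>0$ and $R=O(n^{-1}\log^2n)$ outside an event of probability $o(1/n)$. So (2.13) and (2.21) give, uniformly for $|x|\le\log n$,

$$P\{T_n\le x\}=H_{x/(2\tau)}(x)+o(1/\tau)=\Phi(x)-\frac{\phi(x)}\tau\Big\{\mu+\Big(\nu-\frac dv\Big)\frac{x^2-1}6\Big\}+o(1/\tau).$$

By (2.18), and by monotonicity for $|x|>\log n$, $\Delta(T_n)=o(1/\tau)$.

If $\alpha=1/2$, then also $b,\kappa\to0$. In that case (2.21) with $\theta=0$ gives $\Delta(Z_n)=o(1/\tau)$. □

PROOF OF THEOREM 4. Replace $e^{-\lambda_j}$ by $\pi_r(\lambda_j)$ in $a$, $b$, $\ell$ and $\Psi$. Let $\xi$ be the new numerator, and put $F=(r+1)F_{r+1}\le n$. Define

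$$\tau^2=n\{a(r+1-a)+b\},\qquad \eta=(r+1-2a)(F-na)+(r+1)(r+2)F_{r+2}-nb.$$

Then $n(a+b)\le\tau^2\le C_rn$, and (2.6) holds with $F$ in place of $F_1$. At the end of the Appendix we verify Lemmas 1 and 2 in this setting, with constants depending on $r$ and without the explicit values of $\gamma$ and $\mathcal P(t,0)$. The proof of Theorem 2 does not use those values, so it applies unchanged. □

**3. Examples.**

EXAMPLE 1 (*Uniform populations*). Take $m=m_n$ equally likely species, and let $\lambda=n/m$. Then

$$\tau^2=ne^{-\lambda}(1-e^{-\lambda}+\lambda)\asymp\lambda^2me^{-\lambda},\qquad \ell\asymp\min(1,\lambda/\tau).$$

By Theorem 1, $Z_n$ and $T_n$ are asymptotically $N(0,1)$ if and only if

$$n^2/m\to\infty\qquad\text{and}\qquad me^{-n/m}\to\infty.$$

For $m=\lfloor n^g\rfloor$ with $g>1$, normality thus holds exactly when $g<2$. In that case Theorem 3 gives $\Delta(T_n)\asymp n^{g/2-1}$. For $m=n$ and any order $r\ge1$, Theorem 4 gives normality with error $O(n^{-1/2})$. These are the two cases left open in [5].

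EXAMPLE 2 (*The term $L_n$ can dominate*). In Example 1 take $m=\lfloor2n/\log n\rfloor$. Then $\sigma_n\asymp n^{1/4}(\log n)^{1/2}$ and $L_n\asymp(\log n)/\sigma_n$. By Theorem 2, both $\Delta(Z_n)$ and $\Delta(T_n)$ have exact order $n^{-1/4}(\log n)^{1/2}$. So no bound of the form $C/\sigma_n$ holds for all populations.

EXAMPLE 3 (*Fixed power laws*). Let $\mathbf p$ be fixed, with $p_j\sim Aj^{-g}$ for some $A>0$ and $g>1$. Comparison with an integral gives $\sum_j\lambda_j^ke^{-\lambda_j}\asymp n^{1/g}$ for $k=1,2,3$. Hence $\sigma_n^2\asymp n^{1/g}$ and $L_n=O(1/\sigma_n)$. Normality is known from [17]. Theorem 3 adds the exact rate $\Delta(T_n)\asymp n^{-1/(2g)}$.

## APPENDIX: PROOFS OF LEMMAS

PROOF OF LEMMA 1. (i) The total variation distance between the binomial$(n,p)$ and Poisson$(np)$ laws is at most $p$ [2]. Summing over species gives $|EF_k-\sum_j\pi_k(\lambda_j)|\le1$ for $k\ge1$. The function $x(1-x/n)$ is 1-Lipschitz on $[0,n]$, and (i) follows.

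(ii) Suppose that a set $S$ of species has total probability at most $1/2$. The law of $(X_j)_{j\in S}$ has density

$$P\Big\{\sum_{j\notin S}\Pi_j=n-\sum_{j\in S}x_j\Big\}\Big/P\{N=n\}$$

with respect to that of $(\Pi_j)_{j\in S}$. This density is at most $C$, because a Poisson variable with mean at least $n/2$ has atoms of size at most $C/\sqrt n$.

Let $j_0$ be the first index with $p_1+\dots+p_{j_0}>1/2$. Both $\{j<j_0\}$ and $\{j>j_0\}$ are sets of the above kind. So for summable scores with $Eg_j(\Pi_j)=0$,

$$(\mathrm A.1)\qquad E\Big\{\sum_jg_j(X_j)\Big\}^2\le C\sum_jEg_j(\Pi_j)^2+3\sup_jEg_j(X_j)^2.$$

The centered versions of $I\{k=2\}$ and $\lambda_jI\{k=0\}$ give

$$E(2F_2-nb)^2+E(nQ_n-na)^2\le C(nb+1).$$

The centered version of $I\{k=1\}$ gives $E(F_1-na)^2\le C(na+1)$.

Since $\sum_j(X_j-\lambda_j)=0$, the variable $F_1-na$ is also represented by the scores

$$g_j(k)=I\{k=1\}-\pi_1(\lambda_j)-(k-\lambda_j).$$

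For these, $Eg_j(\Pi_j)^2\le C\min(\lambda_j,\lambda_j^2)$ and $Eg_j(X_j)^2\le2+2\lambda_j$. Thus $E(F_1-na)^2\le C\{n(1-a)+1\}$ as well. As $\min(a,1-a)\le2a(1-a)$, (ii) follows. □

PROOF OF LEMMA 2. The variables $t,s$ are not rescaled by $\tau$ until Step 4.

*Step 1: projection.* Let $M=N-n$, and define

$$A_j(k)=I\{k=1\}-\lambda_jI\{k=0\},\qquad B(k)=(1-2a)I\{k=1\}+2I\{k=2\}.$$

With $\beta=(1-2a)(a-b)+2b-d$, put

$$\mathcal A=\sum_jA_j(\Pi_j)-aM,\qquad \mathcal B=\sum_j\{B(\Pi_j)-EB(\Pi_j)\}-\beta M.$$

Given $M=0$, the pair $(\mathcal A,\mathcal B)$ has the law of $(\xi,\eta)$. Since $\operatorname{Cov}(I\{\Pi_j=k\},\Pi_j)=(k-\lambda_j)\pi_k(\lambda_j)$, both variables are uncorrelated with $M$, and

$$E\mathcal A^2=\tau^2,\qquad E\mathcal A\mathcal B=na(1-2a-\beta)=n\gamma.$$

For $S=\sum_jA_j(\Pi_j)$, additivity of third central moments gives

$$ES^3=n(a-d),\quad ES^2M=n(a-b-d),\quad ESM^2=n(a-2b),\quad EM^3=n.$$

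Therefore

$$(\mathrm A.2)\qquad E\mathcal AM^2=-2nb,\qquad E\mathcal A^3+nd=n(v\nu+3\gamma).$$

Also, by (2.5),

$$(\mathrm A.3)\qquad |\beta|\le C\sqrt a,\qquad |1-2a-\beta|\le C(1-a).$$

*Step 2: a single species.* Put $w=u-at-\beta s$ and

$$U_j(k)=tA_j(k)+s\{B(k)-EB(\Pi_j)\}+w(k-\lambda_j).$$

The variables $U_j=U_j(\Pi_j)$ are independent and centered, with sum $t\mathcal A+s\mathcal B+uM$. Define

$$\omega_j=\lambda_j\{a(1-e^{-\lambda_j})+(1-a+\lambda_j)e^{-\lambda_j}\},\qquad e_{jm}=\omega_j\rho^m+\lambda_j|u|^m.$$

Then $\sum_j\omega_j=2na(1-a)+nb\le2\tau^2$. Let $K_j=EU_j^3+t^3\lambda_j^3e^{-\lambda_j}$. We claim that, for $\rho,|u|\le\delta$ with $\delta$ a small absolute constant,

$$(\mathrm A.4)\qquad\begin{gathered}\log Ee^{iU_j}=-\tfrac12EU_j^2+e^{-\lambda_j}\psi(t\lambda_j)-\tfrac i6K_j+O(e_{j4}),\\ EU_j^2\le Ce_{j2},\qquad |K_j|\le Ce_{j3}.\end{gathered}$$

Write $\lambda=\lambda_j$.

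Suppose first that $\lambda\le1$. Then $\omega_j\ge\lambda(1-a+\lambda)/e$. We have

$$U_j(1)-U_j(0)=u+t(1-a+\lambda)+s(1-2a-\beta),$$

and $|U_j(k)-U_j(0)|\le Ck(\rho+|u|)$ for $k\ge2$. Moreover $E\Pi_j^mI\{\Pi_j\ge2\}\le C\lambda^2$. By (A.3), for $m=2,3,4$,

$$E|U_j|^m\le2^mE|U_j-U_j(0)|^m\le Ce_{jm}.$$

In particular $EU_j^2\le C\delta^2$, so

$$\log Ee^{iU_j}=-EU_j^2/2-iEU_j^3/6+O(EU_j^4).$$

Since $\psi(x)=ix^3/6+O(x^4)$ and $\lambda^3e^{-\lambda}\le\omega_j$, (A.4) follows.

Suppose next that $\lambda>1$. By (A.3), for $m=2,3,4$,

$$(\mathrm A.5)\qquad \lambda^2e^{-\lambda}\rho^m+\lambda|w|^m\le Ce_{jm}.$$

The case $m=2$ bounds $EU_j^2$. Regard $t,s,w$ as independent variables, and put $z=e^{iw}$. Then

$$Ee^{iU_j}=\exp\{\lambda(z-1-iw)-isEB(\Pi_j)\}\,(1+\zeta),$$

where

$$(\mathrm A.6)\qquad \zeta=e^{-\lambda z}\sum_k\frac{(\lambda z)^k}{k!}\big(e^{itA_j(k)+isB(k)}-1\big).$$

The sum has at most three nonzero terms. For small $\delta$, $|e^{-\lambda z}|\le e^{-7\lambda/8}$. So $\zeta$ and its partial derivatives up to order four are $O(e^{-3\lambda/4})$. As $\zeta$ vanishes at $t=s=0$, we also have $|\zeta|\le C\rho\le1/2$. It follows that the derivatives of $\log(1+\zeta)-\zeta$ up to order four are $O(e^{-3\lambda/2})$.

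Let $g=\log(1+\zeta)-e^{-\lambda}\psi(t\lambda)$. Its derivatives up to order four that involve $w$ are $O(e^{-3\lambda/4})$. At $w=0$, its third and fourth derivatives in $(t,s)$ are $O(\lambda^2e^{-\lambda})$, because $e^{-it\lambda}-\psi(t\lambda)$ is quadratic in $t$. Write

$$g(t,s,w)=g(t,s,0)+\int_0^w\partial_wg(t,s,y)\,dy.$$

Expand the first term to degree three and the integrand to degree two. The cubic part of $g$ (for $m=3$) and the remainder after it (for $m=4$) are then bounded by

$$C\lambda^2e^{-\lambda}\rho^m+Ce^{-3\lambda/4}|w|(\rho+|w|)^{m-1}\le C(\lambda^2e^{-\lambda}\rho^m+|w|^m).$$

Here we used $e^{-3\lambda/4}\rho^{m-1}|w|\le(e^{-\lambda/m}\rho)^{m-1}|w|\le e^{-\lambda}\rho^m+|w|^m$. The corresponding parts of $\lambda(z-1-iw)$ are at most $\lambda|w|^m$.

The Taylor polynomial of degree three of $\log Ee^{iU_j}-e^{-\lambda}\psi(t\lambda)$ is $-EU_j^2/2-iK_j/6$. Hence (A.5) proves (A.4).

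*Step 3: large $u$.* Fix a small $\delta$, and let $\delta\le|u|\le\pi$. If $\rho$ is small enough in terms of $\delta$, then $1-\cos w\ge2c_0$ for some $c_0=c_0(\delta)\in(0,1/4)$. Decreasing the bound on $\rho$ if necessary,

$$|Ee^{iU_j}|\le|Ee^{iw\Pi_j}|+E|tA_j(\Pi_j)+sB(\Pi_j)|\le e^{-2c_0\lambda_j}(1+C\rho\lambda_j)\le e^{-c_0\lambda_j}.$$

So $|\prod_jEe^{iU_j}|\le e^{-c_0n}$.

*Step 4: integration.* Replace $(t,s,u)$ by $(t/\tau,s/\tau,u/\sqrt n)$. In the new variables, let $K=\sum_jK_j$ and $q=E(t\mathcal A+s\mathcal B)^2/\tau^2$. By (A.4),

$$0\le q\le C\rho^2,\qquad |K|\le C(\rho^3/\tau+|u|^3/\sqrt n).$$

For $\rho\le c\tau$ and $|u|\le\delta\sqrt n$, summing (A.4) gives

$$\prod_jEe^{iU_j}=e^{-q/2+\Psi(t)-u^2/2+V},\qquad V=-iK/6+O(\rho^4/\tau^2+u^4/n).$$

Choose $\delta$ so small that $|V|\le C\rho^3/\tau+u^2/4$. Then

$$|e^V-1+iK/6|\le C\tau^{-2}(1+\rho^6+u^6)e^{C\rho^3/\tau+u^2/4}.$$

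Insert this in (2.7). By Step 3, the range $|u|>\delta\sqrt n$ contributes $O(e^{-cn})$. The error in extending the Gaussian integral to the whole line is absorbed by the remainder in (2.9), and so is the factor $1+O(1/n)$. We obtain (2.9) with

$$\mathcal P(t,s)=-\frac\tau6\int K(t,s,u)\phi(u)\,du.$$

Since $\tau K$ is a cubic form with bounded coefficients, $\mathcal P$ is odd and has bounded coefficients. The value of $\mathcal P(t,0)$ follows from (A.2). □

PROOF OF LEMMA 3. By Lemma 1, $\tau$ is bounded. Passing to a subsequence, we may assume that one of the following cases holds throughout.

*Case 1:* $a\le1/2$. Here $na$ and $nb$ are bounded. Consider the event that no species with $\lambda_j\le1$ is seen and every other species is seen at least three times. On this event $\xi$ is constant and $\widehat\sigma_n=0$. It suffices to bound its probability away from zero, for then both statistics have an atom that does not vanish.

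Since $\sum_{\lambda_j\le1}\lambda_j\le ena$, the first requirement has probability at least $c$ for large $n$. Conditioning on it can only increase the probabilities of the other species. The second requirement is monotone in the sample size. Compare with a Poisson sample size of mean $n-n^{2/3}$, which exceeds $n$ with probability $o(1)$. The conditional probability of the second requirement is then at least

$$\prod_{\lambda_j>1}(1-x_j)-o(1),\qquad x_j=P\{\operatorname{Poisson}((1-n^{-1/3})\lambda_j)\le2\}.$$

The $x_j$ are bounded away from one. Splitting at $\lambda_j=n^{1/3}$ gives

$$\sum_{\lambda_j>1}x_j\le Cnb+Cn^2e^{-n^{1/3}/2}\le C.$$

So the product is bounded away from zero.

*Case 2:* $a>1/2$. Now $n(1-a)$ is bounded, and hence so are $\max_j\lambda_j$ and $y=\sum_j\lambda_j^2$. Comparison with a Poisson sample size of mean $2n$ gives

$$P\{F_1=n\}\ge\prod_j(1+2\lambda_j)e^{-2\lambda_j}-o(1)\ge e^{-2y}-o(1).$$

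On this event $\widehat\sigma_n=0$ and $\xi\ge0$. This settles $T_n$. It also settles $Z_n$ if $y\to0$ along a subsequence. So assume $y\ge c$.

Fix a large integer $k$, and form $k$ disjoint blocks of $m=\lfloor n/k\rfloor$ draws. Let $V$ count the pairs of equal draws in one block. For large $n$, with constants independent of $k$,

$$EV=\binom m2\frac y{n^2}\ge\frac c{k^2},\qquad EV^2\le EV+(EV)^2+m^3\sum_jp_j^3\le\frac C{k^2}.$$

Hence $P\{V>0\}\ge c/k^2$. By independence of the blocks, $P\{n-F_1\ge2k\}\ge(c/k^2)^k$.

The variable $S=\sum_{\lambda_j\le1/4}\lambda_jX_j$ is a sum of $n$ independent variables in $[0,1/4]$, and $ES\le y$. Chernoff's bound gives $P\{S\ge k\}\le(ey/k)^{4k}$. Since

$$\xi=\sum_{X_j\ge1}\lambda_j-(n-F_1)\le4y+S-(n-F_1),$$

we obtain

$$\liminf P\{\xi\le C-k\}\ge(c/k^2)^k-(C/k)^{4k}.$$

If $\Delta(Z_n)\to0$ with $\sigma_n$ bounded, the left side is at most $e^{-ck^2}$ for large $k$. This is a contradiction when $k$ is large enough. □

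PROOF OF LEMMAS 1 AND 2 FOR ORDER $r\ge1$. We use the notation of the proof of Theorem 4, and constants may depend on $r$.

The total variation bound again gives $|EF-na|+|\sigma_n^2-\tau^2|\le C$. Apply (A.1) to the centered versions of $I\{k=r+1\}$, $I\{k=r+2\}$ and $\lambda_jI\{k=r\}$. Each resulting second moment is at most $C(na+nb+1)\le C\tau^2$. This proves Lemma 1, with $F$ in place of $F_1$.

For Lemma 2 take

$$A_j(k)=(r+1)I\{k=r+1\}-\lambda_jI\{k=r\},$$

$$B(k)=(r+1)(r+1-2a)I\{k=r+1\}+(r+1)(r+2)I\{k=r+2\},$$

and $\beta=n^{-1}\sum_j\operatorname{Cov}(B(\Pi_j),\Pi_j)$. We have

$$EA_j(\Pi_j)=0,\qquad EA_j(\Pi_j)^2=(r+1+\lambda_j)\lambda_j\pi_r(\lambda_j),\qquad \operatorname{Cov}(A_j(\Pi_j),\Pi_j)=\lambda_j\pi_r(\lambda_j).$$

So $\mathcal A$ and $\mathcal B$ are again uncorrelated with $M$, and $E\mathcal A^2=\tau^2$. By the Cauchy–Schwarz inequality,

$$|\beta|\le C\sum_jp_j(1+\lambda_j)^2\pi_r(\lambda_j)\le C\sqrt a.$$

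Use the weights $\omega_j=\lambda_j\{a+(1+\lambda_j)\pi_r(\lambda_j)\}$, whose sum is at most $2\tau^2$. Then $\lambda_j|w|^m\le Ce_{jm}$ for every $j$ and $m=2,3,4$. Replace $e^{-\lambda}$ by $\pi_r(\lambda)$ in $K_j$, in $g$, and in (A.4) and (A.5).

For $\lambda\le1$,

$$E|U_j|^m\le C\{\lambda\pi_r(\lambda)\rho^m+\lambda|w|^m\}\le Ce_{jm},$$

and (A.4) follows as before.

For $\lambda>1$, the sum (A.6) runs over $k=r,r+1,r+2$, and the bounds on $\zeta$ and its derivatives are unchanged. The third and fourth derivatives of $g(t,s,0)$ are $O(\lambda^2\pi_r(\lambda))$. Since $e^{-\lambda}\le r!\,\pi_r(\lambda)$, the same expansion gives (A.4).

Finally, $E|tA_j(\Pi_j)+sB(\Pi_j)|\le C\rho\lambda_je^{-\lambda_j/2}$, so Steps 3 and 4 apply as before. □
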